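\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\title{Boolean solutions of systems of quadratic congruences to a composite modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\ge2$ be a fixed integer, which need not be a prime power. We show that if $m$ quadratic congruences modulo $q$ have a common solution in $\{0,1\}^n$, then they have at least $2^{n-O(m\log^22m)}$ such solutions. Up to the logarithmic factor, this is the quadratic case of the Chevalley--Warning theorem that the Constant Degree Hypothesis predicts for composite moduli. The main ingredient is a bound for the number of matrices of low rank in a group of matrices, analogous to Karger's bound for the number of small cuts in a graph.
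\end{abstract}

\tableofcontents

\section{Introduction}

The classical theorems of Chevalley and Warning say that a small system of equations of low degree over a finite field has either no solutions or a great many. For variables restricted to the values $0$ and $1$, the statement is as follows. (See \cite{CFS} for its history and for an extension to prime powers.)

\begin{theorem}\label{prime}
Let $p$ be a prime and let $P_1,\dots,P_m$ be polynomials over $\F_p$ of degree at most $d$. If they have a common zero in $\{0,1\}^n$, then they have at least $2^{n-(p-1)dm}$ common zeros in $\{0,1\}^n$.
\end{theorem}

We are interested in what happens when $\F_p$ is replaced by $\Z_q=\Z/q\Z$ for a modulus such as $q=6$. If the variables ranged over all of $\Z_6$, then the Chinese remainder theorem would reduce the question to the two primes. With Boolean variables, the equations modulo $2$ and those modulo $3$ constrain the same bits, and it is conceivable that their two large solution sets meet in a single point. The two primes can indeed cooperate: Barrington, Beigel and Rudich \cite{BBR} found a polynomial of degree $O(\sqrt n)$ over $\Z_6$ whose only Boolean zero is the origin. For bounded degree, however, the following is expected.

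\begin{conjecture}\label{conj}
Let $q$ and $d$ be fixed. If $m$ polynomials over $\Z_q$ of degree at most $d$ have exactly one common zero in $\{0,1\}^n$, then $n=O(m)$.
\end{conjecture}

This is a special case of the Constant Degree Hypothesis of Barrington, Straubing and Th\'erien \cite{BST}. That hypothesis asserts that the AND of $n$ bits requires size $2^{\Omega(n)}$ in a circuit made of AND gates of bounded fan-in, followed by gates that count modulo $q$, followed by one gate that counts modulo a prime $p$. To see the connection, take $p\equiv1\pmod q$ and an element $\omega$ of order $q$ in $\F_p^*$. The indicator function of the common zeros is then $q^{-m}\sum_{\lambda\in\Z_q^m}\omega^{\lambda_1P_1+\dots+\lambda_mP_m}$, which gives such a circuit with $2^{O(m)}$ counting gates. The hypothesis is open even for $d=2$, though it has been proved under assumptions of sparsity \cite{GrT} or symmetry \cite{KW}.

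For $d=1$, Conjecture \ref{conj} follows from standard bounds for the Davenport constant (see for instance \cite{BS,Me}), and the corresponding counting statement appears in \cite{CGPT}. For $d=2$ and general $q$, the best bound that we know how to extract from the literature is $n=O(m^3)$. It comes from a block construction of the kind used by Tardos and Barrington \cite{TB}, and recently by Tomar \cite{To}. One chooses $k$ disjoint blocks of variables in turn, using the linear case and $O(mk)$ new variables each time to make the cross terms with the earlier blocks vanish. The system is then linear on unions of blocks, so one can take $k=O(m)$. The related problem of one quadratic polynomial and a growing modulus was studied by Lee \cite{Lee}.

Our main result gives the correct exponent for $d=2$, and allows arbitrary sets of values for the variables. All logarithms are to base $2$.

\begin{theorem}\label{main}
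For every integer $q\ge2$ there is a constant $B_q$ with the following property. Let $S_1,\dots,S_n$ be subsets of $\Z_q$, and let $P_1,\dots,P_m$ be polynomials over $\Z_q$ of degree at most $2$ that have a common zero in $S_1\times\dots\times S_n$. Then their common zeros have density at least $2^{-B_qm\log^2(2m)}$ in $S_1\times\dots\times S_n$.
\end{theorem}

In particular, a unique Boolean zero forces $n\le B_qm\log^2(2m)$, whereas the system $x_1=\dots=x_n=0$ has $n=m$. We do not prove Conjecture \ref{conj} in full: we lose a factor of $\log^2(2m)$, and we treat only the quadratic case.

Here are two consequences. First, a circuit for AND that reads its input only through quadratic polynomials modulo $q$ must use $\Omega(n/\log^2n)$ of them, whatever the rest of the circuit does. Indeed, no other input can give these polynomials the values that they take at $(1,\dots,1)$. The second consequence is a zero-sum theorem.

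\begin{corollary}
Given $m$ graphs on a common vertex set, one can delete at most $B_qm\log^2(2m)$ vertices so that the number of remaining edges in each graph is divisible by $q$.
\end{corollary}

\begin{proof}
Take a maximal set of vertices, possibly empty, that spans a multiple of $q$ edges in each graph. The edge counts of its supersets are quadratic polynomials in the indicators of the other vertices, and modulo $q$ they have exactly one common Boolean zero.
\end{proof}

\subsection{Ranks of matrices and the plan of the proof}

For a finite set $T$ we write $V_T=\Z_q^T$. If $X\subset T$, then we identify $V_X$ with the group of vectors supported in $X$, and for a subgroup $H$ of $V_T$ we write $H_X=H\cap V_X$. The annihilator of $H$ for the dot product is denoted by $H^\perp$. We use freely the standard facts that $|H^\perp|=[V_T:H]$, that $H^{\perp\perp}=H$, and that taking annihilators exchanges sums and intersections.

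If $G_1,G_2$ are finite $\Z_q$-modules and $M:G_1\times G_2\to\Z_q$ is bilinear, then the left and right kernels of $M$ have the same index. We write $\ell(M;G_1,G_2)$ for the logarithm of this index. When $q=2$ this is the usual rank. It is subadditive in $M$, and it does not increase if we compose $M$ with homomorphisms in the two variables. We identify $T\times T$ matrices with bilinear forms on $V_T$.

\begin{definition}
Let $M$ be a $T\times T$ matrix over $\Z_q$ and let $H$ be a subgroup of $V_T$. The \emph{disjoint rank of $M$ on $H$} is
\[\dr_H(M)=\max\ell(M;H_X,H_Y),\]
where the maximum is over all pairs of disjoint subsets $X,Y$ of $T$. When $H=V_T$ we write $\dr(M)$.
\end{definition}

For $H=V_T$ and prime $q$ this is, up to normalization, the disjoint rank of Karam \cite{Ka}. It is subadditive, it is unchanged by adding a diagonal matrix, and $\dr(M)=0$ if and only if $M$ is diagonal.

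Gowers and Karam \cite{GK} showed that over a prime field the bias of a quadratic polynomial on a restricted alphabet is exponentially small in its disjoint rank. One would like to make all non-trivial combinations of $P_1,\dots,P_m$ have high rank, by trading those of low rank for linear equations, as in the regularity lemma of Green and Tao \cite{GT}. But there are $q^m$ combinations, so a union bound requires ranks of order $m$, and the trade can then produce about $m^2$ linear equations. We shall avoid this union bound by means of the following result.

\begin{theorem}\label{count}
Let $K>0$, let $\Lambda$ be a finite abelian group, and let $\lambda\mapsto M_\lambda$ be a homomorphism from $\Lambda$ to the group of $T\times T$ matrices over $\Z_q$ modulo diagonal matrices. Suppose that
\begin{equation}\label{stable}
|\{\lambda\in\Lambda:\dr_W(M_\lambda)=0\}|\le[V_T:W]^{1/K}
\end{equation}
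for every subgroup $W$ of $V_T$. Then for every $r\ge0$,
\[|\{\lambda\in\Lambda:\dr(M_\lambda)\le r\}|\le(2+\log|\Lambda|)^{1000(\log q)r/K}.\]
\end{theorem}

This is an analogue for rank of Karger's cut-counting bound \cite{Kar}, and of its extension to linear codes by Khanna, Putterman and Sudan \cite{KPS}. Their proofs use random contractions, while ours uses the growth of iterated sumsets together with the subadditivity of rank. Sumsets and subadditivity are also combined, for a different purpose, in \cite{GK}.

We prove Theorem \ref{count} in Section \ref{sec:count}. Section \ref{sec:linear} contains what we need about linear equations, and Section \ref{sec:bias} bounds the bias of a quadratic polynomial on their Boolean solutions. That bound involves the disjoint rank on a subgroup, which we relate to an ordinary disjoint rank in Section \ref{sec:extend}. The pieces are put together in Section \ref{sec:proof}. Apart from duality for finite abelian groups, the proof uses no outside results.

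\section{Counting matrices of low disjoint rank}\label{sec:count}

\subsection{Eliminating rows and columns}

We begin with an inequality in the spirit of the work of Flanders \cite{Fl} on spaces of matrices of bounded rank. It implies that if adding $M$ to $A$ does not increase the rank of $A$, then $M$ loses at least half its rank on the kernels of $A$.

\begin{lemma}\label{flanders}
Let $A,M:G_1\times G_2\to\Z_q$ be bilinear, and let $N_1,N_2$ be the left and right kernels of $A$. Then
\[2\ell(M;N_1,N_2)\le\ell(M;G_1,G_2)+\ell(A+M;G_1,G_2)-\ell(A;G_1,G_2).\]
\end{lemma}

\begin{proof}
View the forms as homomorphisms from $G_1$ to $\Hom(G_2,\Z_q)$, and let $s=\ell(M;N_1,N_2)$. The image of $A$ consists of the homomorphisms that vanish on $N_2$. Hence $\im A+M(N_1)$ has size $2^s|\im A|$, and $|M(N_1)|\ge2^s$. The sum of $\im M$ and $\im(A+M)$ contains $\im A+M(N_1)$, and their intersection contains $M(N_1)$. Therefore $|\im M|\,|\im(A+M)|\ge2^{2s}|\im A|$.
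\end{proof}

\begin{definition}
A \emph{reduction} consists of disjoint sets $I,J\subset T$ and homomorphisms $\alpha:V_R\to V_I$ and $\beta:V_R\to V_J$, where $R=T\setminus(I\cup J)$. Its \emph{cost} is $|I|+|J|$. It takes a $T\times T$ matrix $M$ to the $R\times R$ matrix
\[M'(x,y)=M(x+\alpha x,y+\beta y).\]
It \emph{kills} $M$ if $M'$ is diagonal.
\end{definition}

If $X,Y\subset R$ are disjoint, then so are $X\cup I$ and $Y\cup J$. Thus $\dr(M')\le\dr(M)$, and in particular reductions are well defined modulo diagonal matrices. The composition of two reductions is a reduction, and the costs add.

\begin{lemma}\label{pivot}
For every matrix $A$ there is a reduction of cost at most $2\dr(A)$ such that
\[2\dr(M')\le\dr(M)+\dr(A+M)-\dr(A)\]
for every matrix $M$. In particular, this reduction kills $A$.
\end{lemma}

\begin{proof}
Choose disjoint sets $I,J$ with $\ell(A;V_I,V_J)=\dr(A)$ and with $|I|+|J|$ minimal. No row of the $I\times J$ submatrix lies in the group generated by the other rows. The rows therefore generate a group of size at least $2^{|I|}$, so $|I|\le\dr(A)$. Similarly, $|J|\le\dr(A)$.

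For $i\in R$ we have $\ell(A;V_{I\cup\{i\}},V_J)=\ell(A;V_I,V_J)$, so on the columns in $J$ the $i$th row is a combination of the rows in $I$. We can therefore define $\alpha:V_R\to V_I$, on the standard basis, in such a way that $A(x+\alpha x,V_J)=0$ for all $x\in V_R$. Define $\beta$ similarly.

Let $X,Y\subset R$ be disjoint, and let $N_1,N_2$ be the kernels of $A$ on $V_{X\cup I}\times V_{Y\cup J}$. Both have index $2^{\dr(A)}$. The left kernel of $A$ on $V_{X\cup I}\times V_J$ contains $N_1$ and has the same index, so it equals $N_1$. Thus $x+\alpha x\in N_1$ for every $x\in V_X$, and likewise $y+\beta y\in N_2$ for every $y\in V_Y$. It follows that $\ell(M';V_X,V_Y)\le\ell(M;N_1,N_2)$, and Lemma \ref{flanders} gives the inequality. For the last assertion, take $M=-A$.
\end{proof}

We fix one such reduction for each $A$, and refer to it as \emph{pivoting on $A$}.

\subsection{Halving many ranks at once}

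The next lemma finds a single pivot that serves a large part of a given set.

\begin{lemma}\label{halve}
Let $\Gamma$ be an abelian group of size $2^u$, and let $\lambda\mapsto M_\lambda$ be a homomorphism from $\Gamma$ to matrices modulo diagonal matrices. Let $S\subset\Gamma$ be non-empty, with $\dr(M_\lambda)\le r$ for all $\lambda\in S$, and let $k$ be a positive integer. Then there is a reduction of cost at most $2kr$ such that $\dr(M'_\lambda)\le r/2$ for at least $2^{-1-u/k}|S|$ elements $\lambda$ of $S$.
\end{lemma}

\begin{proof}
Write $jS$ for the $j$-fold sumset of $S$, with $0S=\{0\}$. Since $|kS|\le2^u$, there is $j\in\{0,\dots,k-1\}$ such that $|(j+1)S|\le2^{u/k}|jS|$.

Give the pair $(\mu,\lambda)\in jS\times S$ the label $(1,\mu)$ if $\dr(M_\mu)\ge\dr(M_{\mu+\lambda})$, and the label $(2,\mu+\lambda)$ otherwise. If the label is $(i,\nu)$, then pivoting on $M_\nu$ gives $\dr(M'_\lambda)\le r/2$. This follows from Lemma \ref{pivot}, applied with $M=M_\lambda$ when $i=1$ and with $M=-M_\lambda$ when $i=2$. By subadditivity $\dr(M_\nu)\le kr$, so the cost is at most $2kr$.

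There are at most $|jS|+|(j+1)S|\le2^{1+u/k}|jS|$ labels, so some label is given to at least $2^{-1-u/k}|S|$ pairs. These pairs have distinct values of $\lambda$, since $\lambda$ and the label determine $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $\kappa=K/(2\log q)$. Given a reduction of cost $w$, the subgroup $W=\{x\in V_R:\alpha x=0,\ \beta x=0\}$ has index at most $q^{2w}$ in $V_T$, and $\dr_W(M)=0$ for every $M$ that is killed. Let us say that $\lambda$ is killed if $M_\lambda$ is. By \eqref{stable},
\begin{equation}\label{kill}
\text{a reduction of cost $w$ kills at most $2^{w/\kappa}$ elements of $\Lambda$.}
\end{equation}

Let $S=\{\lambda:\dr(M_\lambda)\le r\}$ and let $s=r/\kappa$. If $s<1/2$ and $\lambda\in S$, then pivoting on $M_\lambda$ costs less than $\kappa$ and kills both $0$ and $\lambda$, so $\lambda=0$. We may therefore assume that $s\ge1/2$.

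We claim that every subgroup $\Gamma$ of $\Lambda$ of size $2^u$, with $u\ge96s$, has a subgroup $\Gamma'$ such that
\begin{equation}\label{step}
|\Gamma'|\le2^{u/2}\qquad\text{and}\qquad|S\cap\Gamma'|\ge2^{-388s}|S\cap\Gamma|.
\end{equation}
Let $k=\lfloor u/(96s)\rfloor$ and $t=\lceil\log(4s)\rceil$, so that $k\ge u/(192s)$ and $t\le4s$. Starting with $S\cap\Gamma$, apply Lemma \ref{halve} a total of $t$ times, each time to the reduced matrices and to the subset produced by the previous application. At step $i$, for $0\le i<t$, use the rank bound $2^{-i}r$ and the integer $k(i+1)^2$. The total cost is at most
\[2kr\sum_{i\ge0}(i+1)^22^{-i}=24kr.\]
We obtain a subset $S'$ of $S\cap\Gamma$, of relative size at least $2^{-t-2u/k}\ge2^{-388s}$, all of whose reduced matrices have disjoint rank at most $\kappa/4$.

Next, for as long as some element of $\Gamma$ has a reduced matrix with disjoint rank in $(0,\kappa/4]$, pivot on that matrix. Each of these pivots costs at most $\kappa/2$ and at least doubles the size of the subgroup of killed elements of $\Gamma$. After $j$ of them, \eqref{kill} gives $j\le24ks+j/2$. So the process stops with $j\le48ks$, and the total cost of all our reductions is at most $48kr$. Let $\Gamma'$ be the subgroup of $\Gamma$ that has been killed. It contains $S'$, because reductions do not increase disjoint rank, and \eqref{kill} gives $\log|\Gamma'|\le48ks\le u/2$. This proves \eqref{step}.

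Now apply the claim repeatedly, starting with $\Lambda$. After at most $\log(2+\log|\Lambda|)$ steps we reach a subgroup of size less than $2^{96s}$. Hence
\[\log|S|\le96s+388s\log(2+\log|\Lambda|)\le500s\log(2+\log|\Lambda|),\]
which is the stated bound.
\end{proof}

\section{Systems of linear equations}\label{sec:linear}

For $\xi\in V_T$ and $X\subset T$, let $|\xi|_X$ be the number of non-zero coordinates of $\xi$ in $X$, and let $|\xi|=|\xi|_T$. Our first lemma is a version of the codeword-counting bound of \cite{KPS}. We include a proof, since we need it over $\Z_q$.

\begin{lemma}\label{weights}
Let $K>0$ and let $C$ be a subgroup of $V_T$ such that $|C_Z|\le2^{|Z|/K}$ for every $Z\subset T$. Then for every $\tau\in(0,1]$,
\[\sum_{\xi\in C}\tau^{|\xi|}\le(1+q\tau^K)^{\log|C|}.\]
\end{lemma}

\begin{proof}
Write $f(\tau)$ for the left-hand side. Let $h\le\log|C|$ be the number of prime factors of $|C|$, counted with multiplicity, and let $g_h(\tau)=(1+q\tau^K)^h$. We prove that $f\le g_h$ by induction on $h$, the case $h=0$ being trivial.

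Let $Z$ be the union of the supports of the elements of $C$, so that $|Z|\ge Kh$. For $i\in Z$, let $f_i$ be the corresponding sum for the proper subgroup $\{\xi\in C:\xi_i=0\}$. By induction $f_i\le g_{h-1}$. At any point where $f>g_h$ we therefore have
\[\tau f'=\sum_{i\in Z}(f-f_i)\ge Kh(f-g_{h-1})>Kh(g_h-g_{h-1})=\tau g_h'.\]
So if $f-g_h$ is positive at some point, then it increases from that point on. This is impossible, because $f(1)=|C|\le q^h\le g_h(1)$.
\end{proof}

Write $e(a)=\exp(2\pi ia/q)$ for $a\in\Z_q$. Call a random vector $z\in\{0,1\}^T$ \emph{balanced} if its coordinates are independent and each takes both values with probability at least $1/q$. By compactness, we can fix $\theta=\theta(q)\in(0,1)$ such that $|1-p+pe(a)|\le\theta$ whenever $a\ne0$ and $1/q\le p\le1-1/q$. Then every balanced $z$ satisfies
\begin{equation}\label{decay}
|\E\,e(\xi\cdot z)|\le\theta^{|\xi|}\qquad\text{for all }\xi\in V_T.
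\end{equation}

\begin{definition}
Let $H$ be a subgroup of $V_T$ and let $C=H^\perp$. A partition $T=T_1\cup\dots\cup T_4$, with parts that may be empty, is \emph{good for $H$} if
\[\sum_{\xi\in C\setminus\{0\}}\theta^{|\xi|_{T_a}/2}\le\frac12\qquad\text{for }a=1,2,3,4.\]
Given such a partition, we write $\dr^*_H(M)$ for the maximum of $\ell(M;H_X,H_Y)$ over all disjoint $X,Y\subset T$ such that each of $X$ and $Y$ contains one of the parts.
\end{definition}

From now until the end of Section \ref{sec:extend}, we fix $H$, its annihilator $C$, and a good partition. Note that no non-zero element of $C$ vanishes on a whole part. For $F\subset T$, let $k(F)$ be the number of elements of $C$ that vanish on $F$. Averaging the identity
\begin{equation}\label{orth}
|C|1_H(x)=\sum_{\xi\in C}e(\xi\cdot x)
\end{equation}
over $x\in V_F$ shows that $k(F)=|C||H_F|/|V_F|$.

The next lemma says, roughly, that a homomorphism with a large image keeps a large image when we restrict to a random set of coordinates.

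\begin{lemma}\label{random}
There is a constant $c=c(q)\in(0,1)$ with the following property. Let $X\subset T$ contain one of the parts, let $\phi$ be a homomorphism defined on $H_X$, and let $F\subset X$ contain each element independently with probability $1-\theta$. Then
\[\E_F\,\frac{k(F)}{|\phi(H_F)|}\le2|\phi(H_X)|^{-c}.\]
\end{lemma}

\begin{proof}
Write $F=F_1\cup F_2$, where $F_1$ and $F_2$ are independent and each contains each element of $X$ independently with probability $1-\sqrt\theta$. Define $c$ by $q^{-c}=(1+\sqrt\theta)/2$.

We first show that for any subgroup $D$ of $V_X$, the expected number of elements of $D$ that vanish on $F_2$ is at most $|D|^{1-c}$. Choose a maximal sequence of coordinates $i_1,\dots,i_t$ such that for each $j$ some element of $D$ vanishes at $i_1,\dots,i_{j-1}$ but not at $i_j$. Then $|D|\le q^t$. If $F_2$ contains $w$ of these coordinates, then by imposing the vanishing conditions in order we see that at most $2^{-w}|D|$ elements vanish on $F_2$. Since $\E\,2^{-w}=q^{-ct}\le|D|^{-c}$, the assertion follows.

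Let $N=|\phi(H_X)|$, and let $C'$ be the annihilator of $\ker\phi$ in $V_X$. The annihilator of $H_X$ in $V_X$ is the projection of $C$ to $X$, and this projection is injective, so $|C'|=N|C|$. The number of elements of $C'$ that vanish on $F$ is therefore
\[k'(F)=\frac{|C'|\,|\ker\phi\cap V_F|}{|V_F|}=\frac{Nk(F)}{|\phi(H_F)|}.\]
The same formula gives $k'(F_1)\le Nk(F_1)$. Apply the previous paragraph to the group of elements of $C'$ that vanish on $F_1$. As $k(F_1)\ge1$, we obtain
\[\E\,k'(F)\le\E\,k'(F_1)^{1-c}\le N^{1-c}\,\E\,k(F_1)=N^{1-c}\sum_{\xi\in C}\theta^{|\xi|_X/2}\le2N^{1-c}.\]
Dividing by $N$ gives the result.
\end{proof}

\section{The bias of a quadratic polynomial on a subgroup}\label{sec:bias}

The \emph{matrix} of a polynomial $P(z)=\sum_{i<j}M_{ij}z_iz_j+\sum_ia_iz_i$ is the symmetric matrix $M$ with these entries and with zero diagonal. Given a balanced $z\in\{0,1\}^T$, we define
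\[b(P)=|C|\,\E\,1_H(z)e(P(z)).\]
When $H=V_T$ and $q$ is prime, the next result is essentially the quadratic estimate in \cite[Section 2]{GK}. As in that paper, we split the variables into two sets and apply the Cauchy--Schwarz inequality. What we need in addition is that the bound should not deteriorate as the index of $H$ grows.

\begin{proposition}\label{bias}
We have $b(0)\ge1/2$. Moreover, there is a constant $\gamma=\gamma(q)>0$ such that if $P$ has matrix $M$, then $|b(P)|\le2\cdot2^{-\gamma\dr_H^*(M)}$.
\end{proposition}

\begin{proof}
By \eqref{orth} and \eqref{decay}, $b(0)\ge1-\sum_{\xi\in C\setminus\{0\}}\theta^{|\xi|}\ge1/2$.

Choose $X,Y$ that attain the maximum in the definition of $\dr_H^*(M)$. By enlarging them we may assume that they partition $T$. Write $z=x+y$ with $x\in V_X$ and $y\in V_Y$, so that $P(z)=P(x)+P(y)+M(x,y)$. Let $x'$ be an independent copy of $x$ and let $h=x-x'$. Since $1_H(x+y)1_H(x'+y)=1_H(h)1_H(x+y)$, the Cauchy--Schwarz inequality in $y$ gives
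\begin{equation}\label{cs}
|b(P)|^2\le|C|^2\,\E_{x,x'}1_H(h)\,\big|\E_y1_H(x+y)e(M(h,y))\big|.
\end{equation}

Let $F\subset X$ and $G\subset Y$ contain each element independently with probability $1-\theta$. Given these sets, let $u\in V_F$ and $v\in V_G$ be uniform and independent. Then $\E\,e(\zeta\cdot u)=\theta^{|\zeta|_X}$ and $\E\,e(\zeta\cdot v)=\theta^{|\zeta|_Y}$ for every $\zeta\in V_T$. For fixed $x$ and $h$, \eqref{orth} and \eqref{decay} give
\[|C|\,\big|\E_y1_H(x+y)e(M(h,y))\big|\le\sum_{\xi\in C}\theta^{|\xi+Mh|_Y}=|C|\,\E_v1_H(v)e(M(h,v)).\]
Also $|\E\,e(\zeta\cdot h)|\le\theta^{|\zeta|_X}$, so for fixed $v$ we have in the same way that
\[|C|\,\big|\E_h1_H(h)e(M(h,v))\big|\le\sum_{\xi\in C}\theta^{|\xi+Mv|_X}=|C|\,\E_u1_H(u)e(M(u,v)).\]
Substitute the first of these estimates into \eqref{cs}, exchange the expectations, and use the second. We find that
\[|b(P)|^2\le|C|^2\,\E_{u,v}1_H(u)1_H(v)e(M(u,v))=\E_{F,G}\,k(F)k(G)2^{-\ell(M;H_F,H_G)}.\]
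Here we used the fact that the average of $e(M(u,v))$ over $H_F\times H_G$ is the density of the left kernel in $H_F$.

For fixed $G$, apply Lemma \ref{random} to the homomorphism that takes $u\in H_X$ to the restriction of $M(u,\cdot)$ to $H_G$. Together with H\"older's inequality, this gives
\[|b(P)|^2\le2\,\E_Gk(G)2^{-c\ell(M;H_X,H_G)}\le2\big(\E_Gk(G)\big)^{1-c}\big(\E_Gk(G)2^{-\ell(M;H_X,H_G)}\big)^c.\]
Finally, apply Lemma \ref{random} on $Y$, once to the zero homomorphism and once to the homomorphism that takes $v\in H_Y$ to the restriction of $M(\cdot,v)$ to $H_X$. The result is that $|b(P)|^2\le4\cdot2^{-c^2\ell(M;H_X,H_Y)}$, so we can take $\gamma=c^2/2$.
\end{proof}

\section{From a subgroup to the whole space}\label{sec:extend}

Proposition \ref{bias} involves a rank on $H$, whereas Theorem \ref{count} counts matrices of low rank on the whole space. We now pass from one to the other. It is important that the construction is additive, so that it can be applied to a whole group of matrices at once.

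\begin{proposition}\label{extend}
There are a finite set $\widehat T$ and an additive map $M\mapsto\widehat M$ from $T\times T$ matrices to $\widehat T\times\widehat T$ matrices with the following properties.
\begin{enumerate}
\item[(i)] For every $M$ we have $\dr(\widehat M)\le10\dr^*_H(M)$.
\item[(ii)] For every subgroup $W$ of $V_{\widehat T}$ there is a subgroup $H'$ of $H$, of index at most $[V_{\widehat T}:W]^3$, such that $\dr_{H'}(M)=0$ whenever $\dr_W(\widehat M)=0$.
\item[(iii)] If $\dr_H(M)=0$, then $M$ agrees on $H\times H$ with a diagonal matrix whose entries are integer combinations of the entries of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
No non-zero element of $C$ vanishes on $T_a$, so $H+V_{T_a}=V_T$. By choosing the images of the standard basis vectors, we obtain for each $a$ a homomorphism $c_a:V_T\to V_{T_a}$ such that $\pi_a=\mathrm{id}-c_a$ takes values in $H$.

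For $x,y\in V_T$, let $x^{(3)}$ and $x^{(4)}$ be the restrictions of $x$ to $T\setminus T_3$ and to $T_3$, and let $y^{(1)}$ and $y^{(2)}$ be the restrictions of $y$ to $T\setminus T_1$ and to $T_1$. Thus $x^{(b)}$ vanishes on $T_b$ and $y^{(a)}$ vanishes on $T_a$. In the rest of the proof, $a$ ranges over $\{1,2\}$ and $b$ over $\{3,4\}$. Define
\[\widetilde M(x,y)=\sum_{a,b}M(\pi_ax^{(b)},\pi_by^{(a)}).\]
Let $X,Y$ be disjoint, and let $x\in V_X$ and $y\in V_Y$. The two arguments of the $(a,b)$ term belong to $H$, and they are supported in the disjoint sets $(X\setminus T_b)\cup T_a$ and $(Y\setminus T_a)\cup T_b$. Therefore
\begin{equation}\label{four}
\dr(\widetilde M)\le4\dr_H^*(M).
\end{equation}

Let $N=M-\widetilde M$. We claim that
\begin{align*}
N(x,y)={}&\sum_aM(c_ax,\pi_3y^{(a)})+\sum_bM(\pi_1x^{(b)},c_by)\\
&+M(c_1x,c_3y)-M\big((c_1-c_2)x^{(4)},(c_3-c_4)y^{(2)}\big).
\end{align*}
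By bilinearity it is enough to check this when $x=x^{(b)}$ and $y=y^{(a)}$ for some $a$ and $b$. The right-hand side is then
\[M(c_ax,y-c_3y)+M(x-c_1x,c_by)+M(c_1x,c_3y)-M\big((c_1-c_a)x,(c_3-c_b)y\big).\]
On expanding, this becomes $M(c_ax,y)+M(x,c_by)-M(c_ax,c_by)$, which is equal to $M(x,y)-M(\pi_ax,\pi_by)$, as required.

Now let $x,y\in H$. Then every argument in the formula for $N(x,y)$ lies in $H$. For the last term, this is because $c_1-c_2=\pi_2-\pi_1$ and $c_3-c_4=\pi_4-\pi_3$. The four kinds of term have arguments supported in the pairs of sets
\[(T_a,T\setminus T_a),\qquad(T\setminus T_b,T_b),\qquad(T_1,T_3),\qquad(T_1\cup T_2,T_3\cup T_4),\]
respectively. There are six terms in all, so
\begin{equation}\label{six}
\ell(N;H,H)\le6\dr_H^*(M).
\end{equation}
If $\dr_H(M)=0$, then \eqref{four} and \eqref{six} show that $\widetilde M$ is diagonal and agrees with $M$ on $H\times H$. This proves (iii).

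Choose finite sets $Z_1,Z_2$, disjoint from each other and from $T$, and surjective homomorphisms $\phi_i:V_{Z_i}\to H$. Let $\widehat T=T\cup Z_1\cup Z_2$ and set
\[\widehat M\big((x,x_1,x_2),(y,y_1,y_2)\big)=\widetilde M(x,y)+N(\phi_1x_1,\phi_2y_2).\]
Property (i) follows from \eqref{four} and \eqref{six}. For (ii), take
\[H'=W_T\cap\phi_1(W_{Z_1})\cap\phi_2(W_{Z_2}),\]
which has index at most $[V_{\widehat T}:W]^3$ in $H$. Suppose that $\dr_W(\widehat M)=0$, and let $x,y\in H'$ have disjoint supports. Then $\widetilde M(x,y)=0$, because $x,y\in W_T$. We can also write $x=\phi_1x_1$ and $y=\phi_2y_2$ with $x_1\in W_{Z_1}$ and $y_2\in W_{Z_2}$, and then $N(x,y)=\widehat M(x_1,y_2)=0$. Hence $M(x,y)=0$.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

We shall set some variables to zero and impose some linear equations on the others, choosing both so as to minimize a suitable cost. This resembles the minimization of systems of $p$-adic forms (see for instance \cite{HB}). The idea of measuring rank relative to the equations of lower degree appears in the work of Lampert and Ziegler \cite{LZ}.

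\begin{proof}[Proof of Theorem \ref{main}]
We first reduce to the Boolean case. Let $w$ be a common zero. We may ignore the coordinates with $|S_i|=1$. A uniformly random element of $S_i$ can be written as $w_i+(s_i-w_i)z_i$, where $s_i$ is uniform in $S_i\setminus\{w_i\}$ and $z_i$ is an independent bit that equals $0$ with probability $1/|S_i|$. Condition on the $s_i$, and use the identity $z_i^2=z_i$. We are left with $m$ multilinear quadratic polynomials, without constant terms, in a balanced random vector $z$. By multiplying the polynomials by $2$ and replacing $q$ by $2q$, we may also assume that all their coefficients lie in $2\Z_q$. We continue to call them $P_1,\dots,P_m$, and we must bound from below the probability that they all vanish at $z$.

Let $\Lambda=\Z_q^m$. For $\lambda\in\Lambda$, let $P_\lambda=\sum_j\lambda_jP_j$ and let $M_\lambda$ be its matrix. Given $T\subset\{1,\dots,n\}$ and a subgroup $H$ of $V_T$, we restrict all polynomials and matrices to $V_T$ and define the subgroups
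\begin{align*}
U(H)&=\{\lambda\in\Lambda:\dr_H(M_\lambda)=0\},\\
U_0(H)&=\{\lambda\in U(H):P_\lambda\text{ vanishes on }H\cap\{0,1\}^T\}.
\end{align*}
Both can only grow when $H$ shrinks. Let $K=A\log(2m)$, where $A$ is sufficiently large in terms of $q$, and choose the pair $(T,H)$ so as to minimize
\[\Phi=n-|T|+K\log[V_T:H]+3K^2\big(\log[\Lambda:U(H)]+\log[\Lambda:U_0(H)]\big).\]
Comparison with $T=\{1,\dots,n\}$ and $H=V_T$ shows that
\begin{equation}\label{budget}
\Phi\le6K^2m\log q.
\end{equation}
Write $C$ for the annihilator of $H$ in $V_T$, and write $U=U(H)$. We draw three conclusions from minimality.
\medskip

\noindent\textbf{Step 1. There is a good partition for $H$.} Let $Z\subset T$. The annihilator of $H_{T\setminus Z}$ in $V_{T\setminus Z}$ is the projection of $C$ to $T\setminus Z$, which has size $|C|/|C_Z|$. Comparing $(T,H)$ with $(T\setminus Z,H_{T\setminus Z})$, we deduce that $K\log|C_Z|\le|Z|$. Also, $\log|C|\le6Km\log q$ by \eqref{budget}. Let $\tau=(3+\sqrt\theta)/4<1$. If $A$ is large enough, then Lemma \ref{weights} gives
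\[\sum_{\xi\in C}\tau^{|\xi|}\le\exp\big(6qKm\tau^K\log q\big)\le\frac98.\]
Put each element of $T$ into one of $T_1,\dots,T_4$, uniformly and independently. Then
\[\E\sum_{a=1}^4\sum_{\xi\in C\setminus\{0\}}\theta^{|\xi|_{T_a}/2}=4\sum_{\xi\in C\setminus\{0\}}\tau^{|\xi|}\le\frac12,\]
so a good partition exists. We fix one, and can now use Propositions \ref{bias} and \ref{extend}.
\medskip

\noindent\textbf{Step 2. We have $U_0(H)=U$.} Let $\lambda\in U$, and write $P_\lambda(z)=\sum_{i<j}M_{ij}z_iz_j+\sum_ia_iz_i$. All the $M_{ij}$ lie in $2\Z_q$. So by Proposition \ref{extend}(iii) there are $d_i\in\Z_q$ such that $M_\lambda(x,y)=\sum_i2d_ix_iy_i$ for all $x,y\in H$. The polynomial
\[g(x)=P_\lambda(x)-\sum_id_i(x_i^2-x_i)\]
agrees with $P_\lambda$ on $\{0,1\}^T$, and for $x,y\in H$ it satisfies
\[g(x+y)-g(x)-g(y)=M_\lambda(x,y)-\sum_i2d_ix_iy_i=0.\]
Thus $g$ is a homomorphism on $H$. Its kernel $H'$ has index at most $q$ in $H$, and $\lambda\in U_0(H')$. If $\lambda\notin U_0(H)$, then replacing $H$ by $H'$ changes $\Phi$ by at most $K\log q-3K^2<0$, which is a contradiction.
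\medskip

\noindent\textbf{Step 3. Few combinations have low rank.} By Proposition \ref{extend}(i), $\widehat M_\lambda$ is diagonal for every $\lambda\in U$. So $\lambda\mapsto\widehat M_\lambda$ defines a homomorphism from $\Lambda/U$ to matrices modulo diagonal matrices. Let $W$ be a subgroup of $V_{\widehat T}$, and let $2^u$ be the number of $\lambda\in\Lambda/U$ such that $\dr_W(\widehat M_\lambda)=0$. The subgroup $H'$ provided by Proposition \ref{extend}(ii) satisfies $[U(H'):U]\ge2^u$. Comparing $H$ with $H'$, we get
\[3K^2u\le K\log[H:H']\le3K\log[V_{\widehat T}:W].\]
This is hypothesis \eqref{stable} for the group $\Lambda/U$.

Let $\epsilon>0$ be a small constant that depends only on $q$. If $A$ is large enough in terms of $q$ and $\epsilon$, then Theorem \ref{count} shows that for every $r\ge0$,
\begin{equation}\label{few}
|\{\lambda\in\Lambda/U:\dr(\widehat M_\lambda)\le r\}|\le(2+m\log q)^{1000(\log q)r/K}\le2^{\epsilon r}.
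\end{equation}
Since $0$ always belongs to this set, every non-zero $\lambda\in\Lambda/U$ has $\dr(\widehat M_\lambda)\ge1/\epsilon$.
\medskip

We can now count solutions. By Step 2, $b(P_\lambda)$ depends only on the class of $\lambda$ in $\Lambda/U$. Propositions \ref{bias} and \ref{extend}(i) give $|b(P_\lambda)|\le2\cdot2^{-\gamma\dr(\widehat M_\lambda)/10}$. Grouping the non-zero classes according to the value of $j=\lceil\dr(\widehat M_\lambda)\rceil$ and using \eqref{few}, we obtain
\[\sum_{\lambda\in(\Lambda/U)\setminus\{0\}}|b(P_\lambda)|\le2\sum_{j\ge1/\epsilon}2^{\epsilon j-\gamma(j-1)/10}\le\frac14,\]
provided that $\epsilon$ is small enough in terms of $\gamma$.

With probability at least $q^{-(n-|T|)}$, the vector $z$ vanishes outside $T$. Given this event, the probability that $z\in H$ and $P_1(z)=\dots=P_m(z)=0$ is
\[\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}\E\,1_H(z)e(P_\lambda(z))=\frac1{|C|[\Lambda:U]}\sum_{\lambda\in\Lambda/U}b(P_\lambda)\ge\frac1{4|C|[\Lambda:U]},\]
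since $b(0)\ge1/2$. So $z$ is a common zero with probability at least $q^{-\Phi}/4$. By \eqref{budget} we have $\Phi\le6A^2(\log q)\,m\log^2(2m)$, and the theorem follows.
\end{proof}

\section{Open problems}

The first thing that remains is to remove the logarithms, and so to prove the quadratic case of Conjecture \ref{conj} exactly.

\begin{conjecture}
Theorem \ref{main} holds with $2^{-B_qm}$ in place of $2^{-B_qm\log^2(2m)}$.
\end{conjecture}

One logarithm comes from Lemma \ref{weights} and the other from Theorem \ref{count}. A better counting bound will not remove them. For example, $m$ matrices of disjoint rank of order $K$ on disjoint sets of coordinates have at least $\binom mw$ combinations of disjoint rank $O(Kw)$. It seems that one would need an argument that tolerates many weakly biased combinations, instead of showing that their total bias is small.

The second problem is to treat higher degrees.

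\begin{question}
Let $q$ and $d\ge3$ be fixed. If $m$ polynomials over $\Z_q$ of degree at most $d$ have exactly one common zero in $\{0,1\}^n$, must we have $n\le m^{1+o(1)}$?
\end{question}

The proof of Theorem \ref{count} uses little about matrices beyond Lemma \ref{pivot}, so a version of that lemma for tensors would be a natural first step. One would also need analogues of Propositions \ref{bias} and \ref{extend} in which the subgroup $H$ is replaced by the zero set of a system of lower degree.

\end{document}
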